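\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand\epsilon\varepsilon

\theoremstyle{definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Suzuki and Ree groups as quotients of Kazhdan groups]{On Suzuki and Ree groups as quotients of groups with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
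We consider the question which finite simple groups of Lie type occur infinitely often among the quotients of a single group with property (T). For every odd $k\geq 7$, we construct a hyperbolic group with property (T) that maps onto the Suzuki group $\Sz(2^{km})$ for every odd $m$. We also construct groups with property (T) that have infinitely many small Ree groups as quotients. These were the two remaining Lie types, and it follows that $A_1$ is the only type that cannot occur infinitely often. The construction gives explicit expanding generators for these Suzuki groups, with an explicit spectral gap. Given a uniformly curved Banach space $X$, our groups have the fixed point property on $X$ when $k$ is large enough, and their finite quotients are then expanders with respect to $X$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec=intro}

A finitely generated group has property (T), or is a Kazhdan group, if each of its unitary representations with almost invariant vectors has a nonzero invariant vector (see \cite{BHV}). Margulis observed that the finite quotients of such a group form a family of expanders. Kassabov, Lubotzky and Nikolov \cite{KLN} (see also \cite{Lub}) proved that the non-abelian finite simple groups can be made into expanders, with the possible exception of the Suzuki groups. That case was settled by Breuillard, Green and Tao \cite{BGT}, using random generators and the method of Bourgain and Gamburd \cite{BG}.

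It is a stronger requirement that the members of a family be quotients of one Kazhdan group. Ershov, Jaikin-Zapirain and Kassabov \cite{EJK} proved that this holds for the finite simple groups of Lie type of (twisted) rank at least two. There are four types of rank one. A Kazhdan group has only finitely many quotients of the form $\PSL_2(q)$, whereas certain lattices in $\mathrm{SL}_3(\mathbb R)$ have infinitely many quotients of the form $\mathrm{PSU}_3(q)$. This leaves the Suzuki groups $\Sz(q)={}^2B_2(q)$ and the small Ree groups $\Ree(q)={}^2G_2(q)$. Their definition involves a square root of the Frobenius map, which no global field has, so there are no arithmetic groups of these types. To our knowledge, it has been open whether a Kazhdan group can map onto infinitely many of them. We show that it can.

\begin{thmA}\label{thm=suzuki}
For every odd $k\geq 7$, there is a hyperbolic group with property (T), generated by $3k$ involutions, that maps onto $\Sz(2^{km})$ for every odd $m\geq 1$.
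\end{thmA}

\begin{thmA}\label{thm=ree}
For every sufficiently large odd $k$, there is a finitely presented group with property (T) that maps onto $\Ree(3^{km})$ for every odd $m\geq 1$.
\end{thmA}

In the next statement, a Lie type includes the rank, as in $A_4$, ${}^2A_2$ or ${}^2B_2$, and is taken from the usual list without repetitions.

\begin{corA}\label{cor=types}
A Lie type occurs infinitely often among the finite simple quotients of some Kazhdan group if and only if it is not $A_1$.
\end{corA}

\begin{rem}\label{rem=first}\mbox{}
\begin{enumerate}[(i)]
\item Take the direct product of the groups of Theorem \ref{thm=suzuki} over the primes $7\leq k\leq K$. As the sum of the reciprocals of the primes diverges, we obtain, for every $\epsilon>0$, one Kazhdan group that maps onto $\Sz(2^n)$ for a set of $n$ of density at least $1-\epsilon$ among the odd integers. The same holds for the Ree groups.
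\item We do not obtain one Kazhdan group that maps onto \emph{all} Suzuki groups or all Ree groups. The construction needs a fixed subfield that is not too small. In particular, we do not know whether the groups $\Sz(2^n)$ with $n$ prime are quotients of one Kazhdan group.
\item Our groups are built from triangles of finite groups. Property (T) is deduced from the angle criterion of Dymara and Januszkiewicz \cite{DJ}, in the form given by Ershov and Jaikin-Zapirain \cite{EJ}. Hyperbolic Kazhdan groups were obtained from triangles of finite groups in \cite{LMW} and \cite{CCKW}, and the latter article studies their finite simple quotients. What is new here is a triangle that can be placed inside the Suzuki and Ree groups in many ways, together with the estimate of its angles.
\end{enumerate}
\end{rem}

The generators that we obtain can be written down. Let $q=2^n$ with $n$ odd, and let $\theta$ be the automorphism of $\F_q$ whose square is $x\mapsto x^2$. The group $\Sz(q)$ is generated by the matrices
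\begin{equation}\label{eq=matrices}
u(a,b)=\begin{pmatrix}1&0&0&0\\ a&1&0&0\\ a^{1+\theta}+b&a^\theta&1&0\\ a^{2+\theta}+ab+b^\theta&b&a&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix}
\end{equation}
and $d(\gamma)=\mathrm{diag}(\gamma^{1+\theta},\gamma,\gamma^{-1},\gamma^{-1-\theta})$, where $a,b\in\F_q$ and $\gamma\in\F_q^\times$. We write $z(c)=u(0,c)$.

\begin{thmA}\label{thm=explicit}
Let $q_0=2^k$ with $k\geq7$ odd, let $q$ be an odd power of $q_0$, and let $b$ generate the field $\F_q$ over $\F_2$. Let $\kappa\in\F_q^\times$ be the unique solution of $\kappa^{2+\theta}(1+b+b^\theta)=1$, and put $u=u(\kappa,\kappa^{1+\theta}b)$. Then the $3q_0$ matrices
\[
z(c),\qquad wz(c)w,\qquad uwz(c)wu^{-1}\qquad(c\in\F_{q_0})
\]
generate $\Sz(q)$. On the functions of mean zero on $\Sz(q)$, the operator of averaging over these matrices has norm at most
\[
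\frac23\Biggl(1+\sqrt{\frac{\sqrt{2q_0}+8}{q_0}}\Biggr)<0.96 .
\]
\end{thmA}

\begin{rem}\label{rem=second}\mbox{}
\begin{enumerate}[(i)]
\item The expansion results of \cite{BGT} and \cite{BGGT} apply to all Suzuki groups, but concern random generators. The recent results of Becker and Breuillard \cite{BB} concern arbitrary generators, but groups over prime fields. Theorems \ref{thm=suzuki} and \ref{thm=explicit} use neither randomness nor approximate groups. Their main input is Suzuki's description of the subgroups and characters of $\Sz(q)$.
\item The same Kazhdan groups map onto large direct powers of Suzuki groups (Corollary \ref{cor=powers}); see \cite{LS} for recent work on expansion in powers of simple groups. We also obtain two-dimensional spectral expanders on which Suzuki and Ree groups act transitively on triangles (Corollary \ref{cor=hdx}).
\end{enumerate}
\end{rem}

Our last result concerns Banach spaces. A group has property (F$_X$) if all its affine isometric actions on the Banach space $X$ have a fixed point. The class of uniformly curved spaces, recalled in Section \ref{subsec=averages}, contains the subspaces and quotients of the commutative and noncommutative $L^p$-spaces for $1<p<\infty$.

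\begin{thmA}\label{thm=banach}
For every uniformly curved Banach space $X$, there is an integer $k(X)$ such that for odd $k\geq k(X)$, the groups of Theorems \ref{thm=suzuki} and \ref{thm=ree} can be chosen to have property (F$_X$). Moreover, for each such $k$, the groups $\Sz(2^{km})$ and $\Ree(3^{km})$, with $m$ odd, have generating sets $S$ of bounded size such that every $X$-valued function $f$ on the group satisfies
\begin{equation}\label{eq=poincare}
\mathbb E_{x,y}\|f(x)-f(y)\|^2\leq 144\max_{s\in S}\mathbb E_x\|f(xs)-f(x)\|^2 .
\end{equation}
\end{thmA}

The idea behind these results is the following. A group of rank one acts doubly transitively on the set of its Borel subgroups. To three points of this set we attach three small abelian subgroups, one fixing each point, in such a way that any two of them generate a group of the same type over the fixed subfield $\F_{q_0}$. For $\mathrm{PGL}_2(q)$ this gives nothing, because all triples of points are equivalent. In the Suzuki and Ree groups, a triple has a nontrivial invariant. If the invariant generates $\F_q$, then the three subgroups generate the whole group.

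Section \ref{sec=prelim} collects the background material. The triangles are constructed in Section \ref{sec=triangles}, and their angles are estimated in Section \ref{sec=angles}. The main results are deduced in Section \ref{sec=T}.

\section{Preliminaries}\label{sec=prelim}

\subsection{Suzuki and Ree groups}\label{subsec=groups}
Let $p\in\{2,3\}$ and $q=p^n$ with $n$ odd. The field $\F_q$ has a unique automorphism $\theta$ whose square is $x\mapsto x^p$, and $\theta$ restricts to the corresponding automorphism of each subfield. We write $G(q)$ for $\Sz(q)$ if $p=2$ and for $\Ree(q)$ if $p=3$. The order of $G(q)$ is $q^2(q^2+1)(q-1)$ in the first case and $q^3(q^3+1)(q-1)$ in the second. We use the following standard facts, for which we refer to \cite{Suz}, \cite{Tits}, \cite{Ward} and \cite{Kle}.

\begin{enumerate}[(G1)]
\item The group $G(q)$ acts doubly transitively on a set $\Omega(q)$ with two distinguished points $\infty$ and $0$. The stabiliser of $\infty$ is $B=U\rtimes T$. Here $U$ is a Sylow $p$-subgroup, which acts simply transitively on $\Omega(q)\setminus\{\infty\}$, and $T$ is the stabiliser of both $\infty$ and $0$. An involution $w$ exchanges $\infty$ and $0$ and inverts $T$. Consequently, $G(q)\setminus B=UTwU$.

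\item The elements of $U$ have coordinates in $\F_q$. They are written $u(a,b)$ if $p=2$ and $u(a,b,c)$ if $p=3$. The group $T$ is isomorphic to $\F_q^\times$ and acts on $U$ by conjugation through the maps
\[
u(a,b)\mapsto u(\kappa a,\kappa^{1+\theta}b),\qquad
u(a,b,c)\mapsto u(\kappa a,\kappa^{1+\theta}b,\kappa^{2+\theta}c),
\]
with $\kappa\in\F_q^\times$. The elements whose coordinates vanish except for the last one form a central subgroup $Z$ of $U$, isomorphic to $(\F_q,+)$. We put $Z'=wZw$.

\item Restricting the coordinates to a subfield $\F_{q_1}$ defines subgroups $U(q_1)$, $T(q_1)$ and $Z(q_1)$. Together with $w$, they generate $G(q_1)$. The orbit of $\infty$ under $G(q_1)$ is $\Omega(q_1)=\{\infty\}\cup U(q_1)\cdot0$.

\item If $q>p$, then $G(q)$ is simple and $U$ is not abelian. A maximal subgroup that is conjugate neither to $B$ nor to a subgroup $G(q_1)$ is solvable if $p=2$. If $p=3$, it is either isomorphic to $C_2\times\PSL_2(q)$, or solvable with Sylow $3$-subgroups of order $3$.
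\end{enumerate}

As exponents on $\F_q^\times$, we have $(1+\theta)(\theta-1)=1$ if $p=2$ and $(2+\theta)(2-\theta)=1$ if $p=3$. Hence $T$ acts simply transitively on $Z\setminus\{1\}$, and on the nontrivial characters of $Z$. Also, by (G1), (G3) and Sylow's theorem,
\begin{equation}\label{eq=fixedpoint}
\parbox{0.8\textwidth}{a nontrivial $p$-element of $G(q_1)$ has exactly one fixed point in $\Omega(q)$, and this point lies in $\Omega(q_1)$.}
\end{equation}

\begin{lem}\label{lem=overgroups}
If a subgroup $L$ of $G(q)$ contains a copy of $G(q_0)$ with $q_0>p$, then $L$ is conjugate to $G(q_1)$ for some subfield $\F_{q_1}$ of $\F_q$.
\end{lem}
\begin{proof}
The group $L$ is not solvable, and its Sylow $p$-subgroups are not abelian. If $L\neq G(q)$, then (G4) shows that $L$ lies in a conjugate of some $G(q')$ with $p<q'<q$. We conclude by induction on $q$.
\end{proof}

\subsection{Characters of the Suzuki groups}\label{subsec=characters}
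Let $p=2$, $q\geq8$ and $r=\sqrt{2q}$. We use the matrices \eqref{eq=matrices}, with $T=\{d(\gamma)\mid\gamma\in\F_q^\times\}$. They preserve the alternating form with matrix $w$, so that
\begin{equation}\label{eq=inverse}
(g^{-1})_{ij}=g_{5-j,\,5-i}\qquad(g\in\Sz(q)).
\end{equation}

The following facts are due to Suzuki \cite{Suz}. Every automorphism of $\Sz(q)$ is the product of an inner automorphism and a field automorphism. A nontrivial element has order $2$, order $4$ or odd order. In the last case, it is conjugate into one of three cyclic subgroups $A_0=T$, $A_1$ and $A_2$, of orders $q-1$, $q+r+1$ and $q-r+1$. Each $A_i$ is the centraliser of its nontrivial elements. These elements account for $\frac{q-2}{2}$, $\frac{q+r}{4}$ and $\frac{q-r}{4}$ conjugacy classes respectively, hence for $q-1$ classes in total. The nontrivial irreducible characters are given by the following table.
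\[
\begin{array}{c|c|c|c|c|c}
\text{degree}&\text{order }2&\text{order }4&A_0\setminus\{1\}&A_1\setminus\{1\}&A_2\setminus\{1\}\\ \hline
q^2&0&0&1&-1&-1\\
q^2+1&1&1&\epsilon_0&0&0\\
(q-1)(q-r+1)&r-1&-1&0&-\epsilon_1&0\\
(q-1)(q+r+1)&-r-1&-1&0&0&-\epsilon_2\\
r(q-1)/2&-r/2&\pm r\sqrt{-1}/2&0&1&-1
\end{array}
\]
Here $\epsilon_i$ is the sum of an orbit of nontrivial linear characters of $A_i$ under the normaliser of $A_i$. The orbits have two elements for $i=0$ and four for $i=1,2$. In particular, the sum of $\epsilon_i$ over representatives of the conjugacy classes meeting $A_i\setminus\{1\}$ equals $-1$.

\subsection{Averaging operators}\label{subsec=averages}
For a finite group $H$, we denote by $m_H$ the uniform probability measure on $H$. Let $A_q$ be the operator of left convolution by $m_Z*m_{Z'}-m_{G(q)}$ on $L^2(G(q))$. For a Banach space $X$, we put
\[
\lambda(q)=\|A_q\|,\qquad \lambda_X(q)=\|A_q\otimes\mathrm{Id}_X\|_{B(L^2(G(q);X))}.
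\]
Thus $\lambda(q)$ is the largest norm of $\pi(m_Z)\pi(m_{Z'})$ over the nontrivial irreducible unitary representations $\pi$ of $G(q)$. If $\lambda(q)<1$, then $Z$ and $Z'$ generate $G(q)$.

If $\pi$ is an isometric representation of $G(q)$ on $X$, then $\xi\mapsto(\pi(g^{-1})\xi)_g$ embeds it isometrically in the left regular representation on $L^2(G(q);X)$. Therefore
\begin{equation}\label{eq=transfer}
\|\pi(m_Z)\pi(m_{Z'})-\pi(m_{G(q)})\|\leq\lambda_X(q).
\end{equation}
Conjugation by $w$ gives the same bound with $Z$ and $Z'$ exchanged.

Following Pisier \cite{Pis}, we call $X$ uniformly curved if for every $\epsilon>0$ there is a $\delta>0$ with the following property: whenever an operator $A$ on a measure space is a contraction on $L^1$ and on $L^\infty$ and has norm at most $\delta$ on $L^2$, the operator $A\otimes\mathrm{Id}_X$ has norm at most $\epsilon$ on $L^2(X)$. Applying this to $\frac12A_q$, we see that for such a space, $\lambda(q)\to0$ implies $\lambda_X(q)\to0$.

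\section{Triangles of subfield subgroups}\label{sec=triangles}

In this section, we fix $q_0=p^k$ with $k\geq3$ odd, and we write $Z_0=Z(q_0)$. The group $T(p)$ is trivial if $p=2$ and has order two if $p=3$. It normalises $Z_0$.

\begin{dfn}\label{def=delta}
For $t\in T(p)$, let $\Delta(q_0,t)$ be the quotient of the free product of three copies $\iota_1(G(q_0))$, $\iota_2(G(q_0))$, $\iota_3(G(q_0))$ of $G(q_0)$ by the relations
\begin{equation}\label{eq=relations}
\iota_1(wzw)=\iota_2(z),\qquad \iota_2(wzw)=\iota_3(z),\qquad \iota_3(wzw)=\iota_1(tzt^{-1})
\end{equation}
for all $z\in Z_0$. We put $H_i=\iota_i(G(q_0))$ and $X_i=\iota_i(Z_0)$. If $p=2$, we write $\Delta(q_0)$ for $\Delta(q_0,1)$.
\end{dfn}

With indices modulo $3$, we have $\iota_i(wZ_0w)=X_{i+1}$. So any two of the subgroups $X_1,X_2,X_3$ are the images of $Z_0$ and $wZ_0w$ under one of the maps $\iota_i$. The main result of this section is the following proposition.

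\begin{prp}\label{prp=surjection}
Let $q$ be an odd power of $q_0$, and let $b$ generate $\F_q$ over $\F_p$. Put $u_b=u(1,b)$ if $p=2$ and $u_b=u(1,b,0)$ if $p=3$. There exist $t\in T(p)$, a $T$-conjugate $u$ of $u_b$ and a surjective homomorphism $\varphi_b\colon\Delta(q_0,t)\to G(q)$, injective on each $H_i$, such that
\[
\varphi_b(X_1)=wZ_0w,\qquad \varphi_b(X_2)=Z_0,\qquad \varphi_b(X_3)=uwZ_0wu^{-1}.
\]
If $p=2$, then $u$ is the matrix of Theorem \ref{thm=explicit}.
\end{prp}

\begin{proof}
\underline{Step 1}. \emph{The choice of $u$.} As $u_b\neq1$, the element $wu_bw$ does not fix $\infty$. By (G1), we have $wu_bw\in UdwU$ for some $d\in T$. For $s\in T$, it follows that
\[
w(s^{-1}u_bs)w=s(wu_bw)s^{-1}\in Us^2dwU .
\]
If $p=2$, then $T$ has odd order. If $p=3$, then $-1$ is not a square in $\F_q$. In both cases, we can choose $s$ such that $t=s^2d$ lies in $T(p)$. For $u=s^{-1}u_bs$, we obtain
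\begin{equation}\label{eq=bruhat}
wuw=u'twu''\qquad\text{for some }u',u''\in U.
\end{equation}

Suppose that $p=2$, and write $u=u(\kappa,\kappa^{1+\theta}b)$. The upper right entries of the two sides of \eqref{eq=bruhat} are $\kappa^{2+\theta}(1+b+b^\theta)$ and $1$. This determines $\kappa$, because the exponent $2+\theta=\theta(1+\theta)$ is invertible.

\medskip
\underline{Step 2}. \emph{The homomorphism.} Put $g_1=w$, $g_2=u$ and $g_3=uw(u'')^{-1}$. By \eqref{eq=bruhat},
\[
g_1w=1,\qquad g_2w=g_3u'',\qquad g_3w=w(wuw)(u'')^{-1}w=g_1u't .
\]
The elements $u$, $u'$ and $u''$ centralise $Z$. Hence, for $z\in Z_0$,
\begin{align*}
g_1(wzw)g_1^{-1}&=z=g_2zg_2^{-1},\\
g_2(wzw)g_2^{-1}&=g_3zg_3^{-1},\\
g_3(wzw)g_3^{-1}&=g_1(tzt^{-1})g_1^{-1}.
\end{align*}
These are the relations \eqref{eq=relations}. So $\varphi_b(\iota_i(x))=g_ixg_i^{-1}$ defines a homomorphism. It is injective on each $H_i$ and has the stated values on the $X_i$.

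\medskip
\underline{Step 3}. \emph{Surjectivity.} By Lemma \ref{lem=overgroups}, the image of $\varphi_b$ equals $gG(q_1)g^{-1}$ for some $g\in G(q)$ and some subfield $\F_{q_1}$. It contains nontrivial $p$-elements fixing $0$, $\infty$ and $u\cdot0$, respectively. By \eqref{eq=fixedpoint}, the element $g^{-1}$ maps these three points into $\Omega(q_1)$. As $G(q_1)$ is doubly transitive on $\Omega(q_1)$, we may multiply $g$ on the right by an element of $G(q_1)$ and assume that $g$ fixes $0$ and $\infty$. Then $g\in T$, and
\[
(g^{-1}ug)\cdot0=g^{-1}u\cdot0\in\Omega(q_1).
\]
Since $U$ acts freely on $\Omega(q)\setminus\{\infty\}$, this means that $g^{-1}ug\in U(q_1)$. The first two coordinates of $g^{-1}ug$ are $\mu$ and $\mu^{1+\theta}b$ for some $\mu\neq0$. Both lie in $\F_{q_1}$, so $b\in\F_{q_1}$ and $q_1=q$.
\end{proof}

Varying the parameter $b$ gives many different surjections.

\begin{cor}\label{cor=powers}
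Let $p=2$, and let $q=2^n$ be an odd power of $q_0$. Then $\Delta(q_0)$ maps onto $\Sz(q)^N$, where $N$ is the number of irreducible polynomials of degree $n$ over $\F_2$. In particular, $N\geq q/(2n)$.
\end{cor}
\begin{proof}
Suppose that $\varphi_b$ and $\varphi_{b'}$ have the same kernel, and let $u$ and $\tilde u$ be the corresponding elements of $U$. Then $\varphi_{b'}(\cdot)=g\,\sigma(\varphi_b(\cdot))\,g^{-1}$ for some $g\in\Sz(q)$ and some field automorphism $\sigma$. Comparing the fixed points of the images of $X_1$, $X_2$ and $X_3$, we find that $g\in T$ and $\tilde u=g\sigma(u)g^{-1}$. The quantity $y/x^{1+\theta}$ is constant on the $T$-orbit of $u(x,y)$ for $x\neq0$, so $b'=\sigma(b)$. We thus obtain at least $N$ distinct kernels. As $\Sz(q)$ is simple and not abelian, the corresponding map to $\Sz(q)^N$ is surjective.
\end{proof}

\begin{lem}\label{lem=hyperbolic}
If $p=2$, then $\Delta(q_0)$ is hyperbolic.
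\end{lem}
\begin{proof}
Write $z'(c)=wz(c)w$. Every element of $ZZ'Z$ has $(2,3)$-entry equal to $0$, whereas the $(2,3)$-entry of $z'(a)z(b)z'(c)$ is $ab^\theta c$. Also $Z\cap Z'=\{1\}$. Hence a product of $2$, $4$ or $6$ nontrivial elements, taken alternately from $Z$ and $Z'$, is never trivial. In other words, the coset graph of $G(q_0)$ with respect to $Z_0$ and $wZ_0w$ has girth at least $8$.

The group $\Delta(q_0)$ is the direct limit of a triangle of finite groups with trivial face group, whose vertex links are this graph. Give the triangle the hyperbolic metric with all angles equal to $\pi/4$. Every cycle in a link then has length at least $2\pi$. By \cite[Theorem II.12.28]{BH}, the triangle of groups is developable, and $\Delta(q_0)$ acts properly and cocompactly on a CAT$(-1)$ complex.
\end{proof}

\section{The angle between two opposite centres}\label{sec=angles}

We now prove that $\lambda(q)$ tends to zero. For the Suzuki groups, the estimate is explicit.

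\begin{prp}\label{prp=anglesuzuki}
If $p=2$ and $q\geq8$, then $\lambda(q)^2\leq(\sqrt{2q}+8)/q$. In particular, $\lambda(q)\leq\frac{\sqrt3}{4}<\frac12$ for $q\geq2^7$.
\end{prp}

\begin{prp}\label{prp=angleree}
If $p=3$, then there is a $c>0$ such that $\lambda(q)\leq q^{-c}$ for all sufficiently large $q$.
\end{prp}

\subsection*{Proof of Proposition \ref{prp=anglesuzuki}}
Let $\pi$ be a nontrivial irreducible unitary representation of $\Sz(q)$, with character $\chi$. Put $P=\pi(m_Z)$ and $P'=\pi(m_{Z'})$, and write $z'(c)=wz(c)w$ as before. If $\chi$ belongs to the last row of the character table, then $\tr P=0$ and there is nothing to prove. We assume from now on that $\chi$ belongs to one of the first four rows.

\medskip
\underline{Step 1}. \emph{Reduction to character sums.} The group $T$ normalises $Z$ and $Z'$. So $P$ and $P'$ commute with the projection $e_\omega=\frac1{q-1}\sum_\gamma\overline{\omega(\gamma)}\pi(d(\gamma))$, for every character $\omega$ of $\F_q^\times$. The operator $PP'Pe_\omega$ is positive, so its norm is at most its trace. Therefore
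\begin{equation}\label{eq=reduction}
\|PP'\|^2=\max_\omega\|PP'Pe_\omega\|\leq\max_\omega\tr(PP'e_\omega)\leq\frac1{q^2(q-1)}\sum_{\gamma\in\F_q^\times}|F(\gamma)|,
\end{equation}
where
\[
F(\gamma)=\sum_{b,c\in\F_q}\chi\bigl(z(b)z'(c)d(\gamma)\bigr).
\]

\medskip
\underline{Step 2}. \emph{The conjugacy classes that occur.} With $s=bc$, we have
\[
z(b)z'(c)=\begin{pmatrix}1&0&c&c^\theta\\0&1&0&c\\ b&0&1+s&bc^\theta\\ b^\theta&b&b^\theta c&1+s+s^\theta\end{pmatrix}.
\]
The trace of the matrix $g=z(b)z'(c)d(\gamma)$ is therefore $\tau_\gamma+L_\gamma(s)\in\F_q$, where $\tau_\gamma$ is the trace of $d(\gamma)$ and
\[
L_\gamma(s)=\gamma^{-1-\theta}\bigl((1+\gamma^\theta)s+s^\theta\bigr).
\]

For $\gamma=1$ this trace is $s^\theta$, so every element of $\F_q^\times$ is the trace of an element of $\Sz(q)$. Elements of order $1$, $2$ or $4$ have trace zero, and there are exactly $q-1$ other conjugacy classes. It follows that the trace is a bijection from these classes onto $\F_q^\times$. In particular, $\tau_\gamma\neq0$ for $\gamma\neq1$.

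If $s\neq0$, then $g_{12}=0$ and $g_{34}\neq0$, so $g\neq g^{-1}$ by \eqref{eq=inverse}. Thus, if $s\neq0$ and $g$ has trace zero, then $g$ has order $4$ and $|\chi(g)|\leq1$.

For $x\in\F_q^\times$, let $f(x)$ be the value of $\chi$ on the class of trace $x$, and put $f(0)=0$. Let $\psi(x)=(-1)^{\mathrm{Tr}_{\F_q/\F_2}(x)}$ and $\widehat f(\alpha)=\sum_xf(x)\psi(\alpha x)$. Summing the first four rows of the table over the classes of nontrivial elements of odd order gives $\widehat f(0)=-1,-1,1,1$, respectively. The centralisers of these elements have order at most $q+r+1$, and $\chi$ has norm one, so $\sum_x|f(x)|^2\leq q+r+1$. By Parseval's identity,
\begin{equation}\label{eq=parseval}
\sum_{\alpha\in\F_q}|\widehat f(\alpha)|^2\leq q(q+r+1).
\end{equation}

\medskip
\underline{Step 3}. \emph{Estimate of the sums.} The equation $bc=s$ has $q-1$ solutions if $s\neq0$ and $2q-1$ solutions if $s=0$. For $\gamma=1$, we get
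\[
F(1)=\chi(1)+2(q-1)\chi(z(1))+(q-1)\widehat f(0).
\]
For the four rows, this equals $q^2-q+1$, $q^2+q$, $(q-1)(q+r)$ and $(q-1)(q-r)$. Hence
\begin{equation}\label{eq=F1}
|F(1)|\leq(q-1)(q+r).
\end{equation}

Now let $\gamma\neq1$. The map $L_\gamma$ is additive. Its kernel has two elements, because $s\mapsto s^{\theta-1}$ is a bijection of $\F_q^\times$. Put $\alpha_\gamma=(\gamma+\gamma^{-1})^{-1-\theta}$. Then
\[
\alpha_\gamma L_\gamma(s)=(1+\gamma)^{-2-\theta}s+(1+\gamma)^{-2-2\theta}s^\theta=y+y^\theta,\qquad y=(1+\gamma)^{-2-\theta}s .
\]
As $\psi(y+y^\theta)=1$, the image of $L_\gamma$ is the subgroup $\{x\mid\psi(\alpha_\gamma x)=1\}$ of index two. It follows that
\[
\sum_{s\in\F_q}f(\tau_\gamma+L_\gamma(s))=\widehat f(0)+\psi(\alpha_\gamma\tau_\gamma)\widehat f(\alpha_\gamma).
\]
The elements of nonzero trace contribute $(q-1)$ times this sum, plus $qf(\tau_\gamma)$, to $F(\gamma)$. The table gives $|f(\tau_\gamma)|\leq2$. The trace vanishes for at most two values of $s$, both nonzero. By Step 2, these contribute at most $2(q-1)$ in absolute value. We conclude that
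\begin{equation}\label{eq=Fgamma}
|F(\gamma)|\leq(q-1)\bigl(|\widehat f(\alpha_\gamma)|+3\bigr)+2q\qquad(\gamma\neq1).
\end{equation}

The map $\gamma\mapsto\alpha_\gamma$ is two-to-one. By the Cauchy--Schwarz inequality and \eqref{eq=parseval},
\[
\sum_{\gamma\neq1}|\widehat f(\alpha_\gamma)|\leq q\sqrt{2(q+r+1)}=q\sqrt{(r+1)^2+1}\leq q\bigl(r+\tfrac32\bigr).
\]
We insert \eqref{eq=F1} and \eqref{eq=Fgamma} in \eqref{eq=reduction} and use $r\leq q/2$. This yields
\[
q^2\|PP'\|^2\leq(q+r)+q\bigl(r+\tfrac32\bigr)+3q+2q\leq q(r+8),
\]
which proves the proposition. \qed

\subsection*{Proof of Proposition \ref{prp=angleree}}
Here we follow the flattening method of Bourgain and Gamburd \cite{BG}. The $\ell^2$-norms below are taken with respect to the counting measure. We need two known results.

\begin{enumerate}[(a)]
\item (The weighted Balog--Szemer\'edi--Gowers lemma; see \cite[Section 1.4]{Tao}.) There is an absolute constant $C$ with the following property. Let $\nu$ be a symmetric probability measure on a finite group, let $K\geq2$, and suppose that $\|\nu*\nu\|_2>K^{-1}\|\nu\|_2$. Then there are a subset $A$ and an element $x$ of the group such that
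\[
|A^3|\leq K^C|A|,\qquad |A|\leq K^C\|\nu\|_2^{-2},\qquad \nu(xA)\geq K^{-C}.
\]
\item (The product theorem \cite{PS}.) There are $c_0,\epsilon>0$ such that every generating set $A$ of a simple group $\Ree(q)$ satisfies $A^3=\Ree(q)$ or $|A^3|\geq c_0|A|^{1+\epsilon}$.
\end{enumerate}

Let $G=\Ree(q)$ with $q\geq27$. Put $\nu_0=m_Z*m_{Z'}*m_Z$ and $\nu_{j+1}=\nu_j*\nu_j$. These measures are symmetric, and they are bounded pointwise by $1/q$.

\begin{lem}\label{lem=nonconcentration}
For every proper subgroup $M$ of $G$, every $x\in G$ and every $j\geq0$, we have $\nu_j(xM)\leq q^{-2/3}$.
\end{lem}
\begin{proof}
We may assume that $M$ is maximal. We have to bound the largest atom of the image of $\nu_j$ in $G/M$. Convolving on the left with a probability measure does not increase the largest atom.

Suppose first that $M$ is the stabiliser of a point $y\in\Omega(q)$. If $y\neq\infty$, then the $Z$-orbit of $y$ has $q$ elements. If $y=\infty$, then $Z$ fixes $y$, and the $Z'$-orbit of $y$ has $q$ elements. In both cases, all atoms are at most $1/q$.

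For the other subgroups in (G4), it suffices to show that $|M\cap Z|\leq q^{1/3}$. This is clear if the Sylow $3$-subgroups of $M$ have order $3$. The centraliser of a nontrivial element of $Z$ fixes $\infty$, so it equals $U$ and has odd order. Hence $M\cap Z$ is trivial if $M\cong C_2\times\PSL_2(q)$. Finally, let $M=gG(q_1)g^{-1}$ for a proper subfield $\F_{q_1}$, and suppose that $M\cap Z$ is not trivial. By \eqref{eq=fixedpoint}, we have $g^{-1}\cdot\infty\in\Omega(q_1)$, so we may take $g\in B$. Then $g$ normalises $Z$, and $|M\cap Z|=|Z(q_1)|=q_1\leq q^{1/3}$.
\end{proof}

Fix $\eta>0$ such that $2C\eta<\frac12$ and $C\eta<\epsilon(1-C\eta)$, and put $K=q^\eta$. We claim that for large $q$ and all $j$,
\begin{equation}\label{eq=flattening}
\|\nu_j\|_2^2\geq q^{1/2}|G|^{-1}\quad\Longrightarrow\quad\|\nu_{j+1}\|_2\leq q^{-\eta}\|\nu_j\|_2 .
\end{equation}
Otherwise, let $A$ be given by (a). Since $K^{-C}>q^{-2/3}$, Lemma \ref{lem=nonconcentration} shows that $A$ generates $G$. Moreover, $|A^3|\leq K^{2C}q^{-1/2}|G|<|G|$, and $|A|\geq qK^{-C}$ by the pointwise bound on $\nu_j$. Then (b) gives $c_0q^{\epsilon(1-C\eta)}\leq q^{C\eta}$, which is false for large $q$. This proves \eqref{eq=flattening}.

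As $\|\nu_0\|_2\leq1$ and $|G|\leq q^7$, there is a $j\leq\lceil4/\eta\rceil$ with $|G|\,\|\nu_j\|_2^2\leq q^{1/2}$. Let $\pi$ be a nontrivial irreducible unitary representation of $G$. It is faithful, and $T$ permutes the nontrivial characters of $Z$ transitively, so $\dim\pi\geq q-1$. The operator $\pi(\nu_0)$ is positive, of norm $\|\pi(m_Z)\pi(m_{Z'})\|^2$. The Plancherel formula now gives
\[
(q-1)\,\|\pi(m_Z)\pi(m_{Z'})\|^{2^{j+2}}\leq\dim\pi\cdot\|\pi(\nu_j)\|^2\leq|G|\,\|\nu_j\|_2^2\leq q^{1/2}.
\]
Since $j$ is bounded independently of $q$, the proposition follows. \qed

\section{Property (T) and fixed point properties}\label{sec=T}

Let $\Delta=\Delta(q_0,t)$, and suppose that $\lambda(q_0)<1$. Then $H_i$ is generated by $X_i$ and $X_{i+1}$, so $\Delta$ is generated by $X_1\cup X_2\cup X_3$. Given an action of $\Delta$ by linear or affine isometries, we write $P_i$ for the average over $X_i$. For $i\neq j$, we write $P_{ij}$ for the average over the finite group generated by $X_i$ and $X_j$.

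\subsection{Unitary representations}
The next lemma is the criterion of \cite{DJ} and \cite{EJ} in our setting. We include its short proof.

\begin{lem}\label{lem=hilbert}
Suppose that $\lambda=\lambda(q_0)<\frac12$. In every unitary representation of $\Delta$, the operator $\frac13(P_1+P_2+P_3)$ has norm at most $\frac23(1+\lambda)$ on the orthogonal complement of the invariant vectors. In particular, $\Delta$ has property (T).
\end{lem}
\begin{proof}
Put $Q_i=1-P_i$. On the kernel of $P_{ij}$, we have $\|P_i+P_j\|\leq1+\|P_iP_j\|\leq1+\lambda$ by \eqref{eq=transfer}. So the spectrum of $Q_i+Q_j$ lies in $\{0\}\cup[1-\lambda,2]$. Hence $(Q_i+Q_j)^2\geq(1-\lambda)(Q_i+Q_j)$, that is,
\[
Q_iQ_j+Q_jQ_i\geq-\lambda(Q_i+Q_j).
\]
For $Q=Q_1+Q_2+Q_3$, summing over the three pairs gives $Q^2\geq(1-2\lambda)Q$. The spectrum of $Q$ therefore lies in $\{0\}\cup[1-2\lambda,3]$. The kernel of $Q$ is the space of invariant vectors, and the lemma follows.
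\end{proof}

\begin{proof}[Proof of Theorems \ref{thm=suzuki} and \ref{thm=explicit}]
Let $q_0=2^k$ with $k\geq7$ odd. The group $\Delta(q_0)$ has property (T) by Proposition \ref{prp=anglesuzuki} and Lemma \ref{lem=hilbert}. It is generated by three elementary abelian groups of order $2^k$, and it is hyperbolic by Lemma \ref{lem=hyperbolic}. By Proposition \ref{prp=surjection}, it maps onto $\Sz(q)$ for every odd power $q$ of $q_0$. This proves Theorem \ref{thm=suzuki}.

The matrices of Theorem \ref{thm=explicit} are the images under $\varphi_b$ of the elements of $X_1$, $X_2$ and $X_3$. It remains to apply Lemma \ref{lem=hilbert} to the regular representation of $\Sz(q)$ and to note that $\frac23(1+\frac{\sqrt3}4)<0.96$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=ree}]
Let $q_0=3^k$ be so large that $\lambda(q_0)<\frac12$, which is possible by Proposition \ref{prp=angleree}. The two groups $\Delta(q_0,t)$, $t\in T(3)$, are finitely presented and have property (T), so the same holds for their direct product. By Proposition \ref{prp=surjection}, this product maps onto $\Ree(q)$ for every odd power $q$ of $q_0$.
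\end{proof}

\begin{proof}[Proof of Corollary \ref{cor=types}]
The types of rank at least two are covered by \cite{EJK}, and the types ${}^2B_2$ and ${}^2G_2$ by Theorems \ref{thm=suzuki} and \ref{thm=ree}. The other two cases are well known, and we recall the arguments.

For the type ${}^2A_2$, take the special unitary group of the standard Hermitian form in three variables for the extension $\mathbb Q(\sqrt2)/\mathbb Q$. Its integral points form a lattice in $\mathrm{SL}_3(\mathbb R)$, which has property (T). By strong approximation \cite{PR}, this lattice maps onto $\mathrm{PSU}_3(\ell)$ for all but finitely many primes $\ell$ that are inert in $\mathbb Q(\sqrt2)$.

For the type $A_1$, suppose that a Kazhdan group $\Gamma$ maps onto $\PSL_2(q_i)$ with $q_i\to\infty$. An ultraproduct of these maps is a homomorphism $\Gamma\to\PSL_2(K)$ for some field $K$. The preimage of its image in $\mathrm{SL}_2(K)$ has property (T). It also has the Haagerup property, as does every countable subgroup of $\mathrm{GL}_2(K)$ \cite{GHW}, so it is finite. The kernel of $\Gamma\to\PSL_2(K)$ therefore has finite index and is finitely generated. It then has trivial image in $\PSL_2(q_i)$ for infinitely many $i$, which is impossible.
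\end{proof}

The same estimates yield coset complexes in the sense of Kaufman and Oppenheim \cite{KO}. For Chevalley groups of higher rank, such complexes were constructed in \cite{KO} and \cite{OP}.

\begin{cor}\label{cor=hdx}
Let $\epsilon>0$, and let $q_0$ be a sufficiently large odd power of $p$. For every odd power $q$ of $q_0$, there is a connected two-dimensional simplicial complex with $3|G(q)|/|G(q_0)|$ vertices on which $G(q)$ acts transitively on triangles. Each vertex lies in at most $|G(q_0)|$ triangles. The simple random walk on each vertex link has second largest eigenvalue at most $\epsilon$.
\end{cor}
\begin{proof}
Identify the $H_i$ with their images in $G=G(q)$ under $\varphi_b$. The vertex set is the disjoint union of the sets $G/H_i$, and the triangles are the sets $\{gH_1,gH_2,gH_3\}$. The complex is connected because the $H_i$ generate $G$. The link of the vertex $H_i$ is the bipartite coset graph of $H_i$ with respect to $M=H_i\cap H_{i-1}$ and $M'=H_i\cap H_{i+1}$. Its second largest eigenvalue is at most the norm of convolution by $m_M*m_{M'}-m_{H_i}$ on $L^2(H_i)$. As $M\supset X_i$ and $M'\supset X_{i+1}$, this norm is at most $\lambda(q_0)$, which tends to zero.
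\end{proof}

\subsection{Actions on Banach spaces}
We replace Lemma \ref{lem=hilbert} by an iteration of almost commuting averages. This argument is a variant of the one of Oppenheim \cite{Opp}.

\begin{lem}\label{lem=banach}
Let $Y$ be a nonzero Banach space with $\lambda_Y(q_0)\leq\frac1{200}$, and let $\Delta$ act on $Y$ by affine isometries. For $y\in Y$, put $\delta(y)=\max_i\|y-P_iy\|$. Then there is a fixed point at distance at most $6\delta(y)$ from $y$.
\end{lem}
\begin{proof}
Put $\epsilon=\frac1{200}$. The maps $P_i$ and $P_{ij}$ are affine, idempotent and $1$-Lipschitz. We apply \eqref{eq=transfer} with the origin placed at the point $P_{ij}y$, which is fixed by $X_i$ and $X_j$. This gives
\[
\|P_iP_jy-P_{ij}y\|\leq\epsilon\|y-P_{ij}y\|.
\]
Since $\|y-P_iP_jy\|\leq2\delta(y)$, it follows that $\|y-P_{ij}y\|\leq4\delta(y)$, and hence that
\begin{equation}\label{eq=commutator}
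\|P_iP_jy-P_jP_iy\|\leq8\epsilon\,\delta(y).
\end{equation}
The function $\delta$ is $2$-Lipschitz, so $\delta(P_iy)\leq3\delta(y)$.

Let $R=P_1P_2P_3$. Then $P_1Ry=Ry$. Applying \eqref{eq=commutator} at the points $P_2P_3y$ and $P_3y$, we obtain
\begin{align*}
\|P_2Ry-Ry\|&\leq72\epsilon\,\delta(y),\\
\|P_3Ry-Ry\|&\leq\|P_3P_1P_2P_3y-P_1P_3P_2P_3y\|+\|P_3P_2P_3y-P_2P_3y\|\leq96\epsilon\,\delta(y).
\end{align*}
Thus $\delta(Ry)\leq\frac12\delta(y)$. As $\|Ry-y\|\leq3\delta(y)$, the sequence $(R^ny)$ converges to a point $y_\infty$ with $\|y-y_\infty\|\leq6\delta(y)$ and $\delta(y_\infty)=0$. This point is fixed by $X_1$, $X_2$ and $X_3$, which generate $\Delta$ because $\lambda(q_0)\leq\lambda_Y(q_0)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=banach}]
By Propositions \ref{prp=anglesuzuki} and \ref{prp=angleree} and Section \ref{subsec=averages}, we have $\lambda_X(p^k)\leq\frac1{200}$ for all large odd $k$. The same bound holds for every closed subspace of $X$ and, by Fubini's theorem, for every $X$-valued $L^2$-space.

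By Lemma \ref{lem=banach}, each group $\Delta(p^k,t)$ has the fixed point property on every closed subspace of $X$. The direct product of the two groups for $p=3$ then has property (F$_X$) as well, since the second factor acts on the closed affine subspace of points fixed by the first.

Let $G$ be one of the finite groups in the theorem, and put $S=\varphi_b(X_1\cup X_2\cup X_3)$. We apply Lemma \ref{lem=banach} to the action of $\Delta$ on $L^2(G;X)$ by right translations. The fixed points are the constant functions, and $\delta(f)\leq\max_{s\in S}\|f(\cdot\,s)-f\|$. So $f$ is at distance at most $6\max_{s\in S}\|f(\cdot\,s)-f\|$ from a constant, which implies \eqref{eq=poincare}.
\end{proof}

\begin{rem}\label{rem=euclidean}
For the Suzuki groups, Theorem \ref{thm=banach} also holds if the $n$-dimensional subspaces of $X$ are at Banach--Mazur distance $O(n^\beta)$ from Euclidean space for some $\beta<\frac1{14}$. Indeed, by \cite[Section 3]{dLdlS}, for such a space and $2\leq s<1/\beta$, the norm of $A\otimes\mathrm{Id}_X$ is at most a constant times the Schatten norm $\|A\|_{S^s}$. We have $\|A_q\|_{S^2}^2\leq|\Sz(q)|/q^2\leq q^3$, so $\|A_q\|_{S^s}^s\leq q^3\lambda(q)^{s-2}$. By Proposition \ref{prp=anglesuzuki}, this tends to zero when $s>14$. Hence $\lambda_X(q)\to0$, which is all that the proof uses.
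\end{rem}

\end{document}
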